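\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\FI}{\mathbf{FI}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Orthogonal Schur functors and invariant forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sam and Snowden proved that orthogonal Schur functors form a locally noetherian category, that its quotient by torsion is the category of algebraic representations of $\bO_{\infty}$, and that the derived section functors take finite length representations to finitely generated functors. We deduce all of this directly from the first fundamental theorem of invariant theory, by attaching to each subfunctor the invariant bilinear forms that annihilate it. The same proof covers the symplectic, general linear, and symmetric groups.
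\end{abstract}

\maketitle

\section{Introduction}

A Schur functor packages representations of all the groups $\GL_n$ into one object. Sam and Snowden \cite{SS2} studied functors that do the same for the other classical groups, and for non-polynomial representations of $\GL_n$, and determined the structure of the categories they form. This note gives a short proof of their structure theorem.

Consider the orthogonal case. Let $\cA$ be the category of orthogonal Schur functors and $\Rep(\bO)$ the category of algebraic representations of $\bO_{\infty}$. Passing to the limit gives a functor $T \colon \cA \to \Rep(\bO)$, and taking invariants gives a functor $S$ in the other direction. The theorem has three parts: $\cA$ is locally noetherian; $T$ identifies $\cA/\cA_{\tors}$ with $\Rep(\bO)$, with $S$ as the section functor; and $\rR^iS(V)$ is finitely generated when $V$ has finite length, and torsion when $i>0$.

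The proof in \cite{SS2} reaches noetherianity last, and draws on several substantial results along the way. These include the classification of the simple and injective objects of $\Rep(\bO)$ and the description of this category by a twisted commutative algebra \cite{SS1}, the noetherianity of that algebra \cite{NSS}, and the computation of the derived specializations of simple objects \cite{SSW}. In the symplectic and general linear cases, Patzt \cite{Pa} proved noetherianity for a larger class of functors, using branching and modification rules.

We use none of these results, and never construct an irreducible representation. Instead we rely on one observation. The invariant bilinear forms on $(\bC^n)^{\otimes d}$ all come from a finite dimensional space $B$ that does not depend on $n$. If $N$ is a subfunctor of the $d$th tensor power, then $N(\bC^n)$ is determined by its annihilator in $B$. These annihilators decrease with $n$, so they stabilize. The fact that they stabilize gives noetherianity, and their stable value gives an embedding of $(\bC^{\infty})^{\otimes d}/T(N)$ into a finite sum of tensor powers. Since tensor powers are injective, the rest is formal.

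Two of the ideas are borrowed. Gan and Li \cite{GaL} deduced noetherianity for categories such as $\FI$ from Maschke's theorem and a bound on the dimensions of endomorphism algebras. They follow the maps \emph{into} a submodule, and construct averaging operators to compare consecutive degrees. With annihilators the comparison is just restriction, and one obtains the embedding as well; in \cite{DPS,SS1} the embedding rests on a classification of simple objects. The method of proving that a tensor power is injective by splitting it off from a dual is that of Penkov--Serganova \cite[Proposition~3.2]{PS} and Dan-Cohen--Penkov--Serganova \cite[Proposition~4.5]{DPS}. We include a complete proof of the version we need.

The orthogonal case occupies \S \ref{s:orth}. The changes needed for the other groups are given in \S \ref{s:other}.

\section{The orthogonal case} \label{s:orth}

\subsection{Definitions and statement} \label{ss:defs}

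Give $\bC^{\infty}=\bigcup \bC^n$ the symmetric bilinear form $\langle\,,\rangle$ with orthonormal basis $e_1,e_2,\ldots$. Put $\bO_{\infty}=\bigcup \bO_n$, and let $H_n \subset \bO_{\infty}$ be the subgroup fixing $e_1,\ldots,e_n$. Let $\cC$ be the category of the spaces $\bC^n$, for $0 \le n<\infty$, and form-preserving linear maps. It is a skeleton of the category of finite dimensional non-degenerate quadratic spaces. Every morphism $\bC^n \to \bC^m$ extends to an element of $\bO_m$.

We use the terminology of \cite{SS2}. A {\bf $\cC$-module} is a functor $M$ from $\cC$ to complex vector spaces, and $M_n$ denotes $M(\bC^n)$. Put $T^d_n=(\bC^n)^{\otimes d}$ for $0 \le n \le \infty$. This defines a $\cC$-module $T^d$ and a representation $T^d_{\infty}$ of $\bO_{\infty}$. Subquotients of arbitrary direct sums of $T^d$'s, or of $T^d_{\infty}$'s, are called {\bf algebraic}. They form Grothendieck categories $\cA$ and $\Rep(\bO)$, respectively. A module is {\bf finitely generated} if some finite set of its elements lies in no proper submodule, and {\bf torsion} if each element is killed by some morphism of $\cC$. The torsion objects of $\cA$ form the subcategory $\cA_{\tors}$.

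By a {\bf tensor module} we mean a finite direct sum $F$ of $T^d$'s, and we call $F_{\infty}=\bigcup F_n$ a {\bf tensor representation}. The form $\langle\,,\rangle$ induces a non-degenerate invariant form on each $F_n$, denoted in the same way. By intersecting with finite partial sums, one sees that each object of $\cA$ is a directed union of subquotients of tensor modules. In particular, a finitely generated object is such a subquotient. The same holds in $\Rep(\bO)$, with tensor representations.

For a $\cC$-module $M$ and a representation $V$ of $\bO_{\infty}$, put
\[
T(M)=\varinjlim M_n, \qquad S(V)_n=\Gamma_n(V)=V^{H_n}.
\]
A morphism $\bC^n \to \bC^m$ acts on $S(V)$ through any element of $\bO_m$ extending it; two choices differ by an element of $H_n$. The natural maps
\[
\eta_M \colon M \to ST(M), \qquad \epsilon_V \colon TS(V)=\textstyle\bigcup_n V^{H_n} \to V
\]
are the unit and counit of an adjunction. The functor $T$ is exact and kills precisely the torsion modules. It commutes with direct sums and takes $T^d$ to $T^d_{\infty}$, so it carries $\cA$ into $\Rep(\bO)$. Every vector of an algebraic representation $V$ is fixed by some $H_n$, so $\epsilon_V$ is an isomorphism for such $V$. Finally, $S(F_{\infty})=F$ for a tensor module $F$: a tensor that involves $e_k$ with $k>n$ is moved by the element of $H_n$ that exchanges $e_k$ with a basis vector of sufficiently large index.

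We can now state the result, which combines Theorems~2.5, 2.9, and~2.11 of \cite{SS2}.

\begin{theorem}[Sam--Snowden] \label{thm:main}
The categories $\cA$ and $\Rep(\bO)$ have the following properties.
\begin{enumerate}[\rm (a)]
\item Every submodule of a finitely generated object of $\cA$ is finitely generated.
\item $S$ carries $\Rep(\bO)$ into $\cA$, and is right adjoint to $T \colon \cA \to \Rep(\bO)$. The counit is an isomorphism,\footnote{In \cite[Theorem~2.5(c)]{SS2} this is stated for the unit. That is a misprint, as the unit vanishes on torsion modules.} the unit is an isomorphism on $T^d$ and its summands $\bS_{\lambda}$, and $T$ induces an equivalence $\cA/\cA_{\tors} \to \Rep(\bO)$.
\item Let $V \in \Rep(\bO)$. Then $\rR^iS(V)=\{\rR^i\Gamma_n(V)\}_{n \ge 0}$, and this module is torsion for $i>0$. If $V$ has finite length then it is finitely generated for all $i \ge 0$.
\end{enumerate}
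\end{theorem}

\subsection{Invariant forms}

The group $\bO_n$ is closed under conjugate transpose, so the Hermitian complement of an $\bO_n$-stable subspace of $T^d_m$, for $n \le m<\infty$, is again stable. Hence $T^d_m$ is semi-simple over $\bO_n$, and so is every object of $\Rep(\bO)$.

A {\bf matching} on $[d]=\{1,\ldots,d\}$ is a set of disjoint pairs $(i,j)$ with $i<j$. It is {\bf perfect} if it covers $[d]$. The one result we quote is Weyl's {\bf first fundamental theorem} \cite[\S 5.3]{GW}: the $\bO_n$-invariant linear forms on $T^d_n$ are spanned by the forms
\[
v_1 \otimes \cdots \otimes v_d \mapsto \prod_{(i,j) \in \pi} \langle v_i,v_j \rangle,
\]
where $\pi$ is a perfect matching on $[d]$. This remains true for $n=\infty$. Indeed, every basis tensor can be moved into $T^d_d$ by a permutation matrix, so an invariant form on $T^d_{\infty}$ is determined by its restriction to $T^d_d$. Applying this to the summands of $F \otimes F$ gives:

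\begin{lemma} \label{lem:forms}
Let $F$ be a tensor module. The space $B$ of $\bO_{\infty}$-invariant bilinear forms on $F_{\infty}$ is finite dimensional, and every $\bO_n$-invariant bilinear form on $F_n$ extends to an element of $B$. \qed
\end{lemma}

\subsection{Noetherianity}

Let $F$ and $B$ be as above. For a submodule $N \subset F$ put $N_{\infty}=\bigcup N_n$, and for $0 \le n \le \infty$ define the {\bf annihilator}
\[
B_n(N)=\{ b \in B \mid b(N_n,F_n)=0 \}.
\]
We have $B_0(N) \supset B_1(N) \supset \cdots$, with intersection $B_{\infty}(N)$. As $B$ is finite dimensional, $B_n(N)=B_{\infty}(N)$ for $n \gg 0$. The following lemma is the key to the paper.

\begin{lemma} \label{lem:key}
For $0 \le n \le \infty$ we have
\[
N_n=\{ x \in F_n \mid b(x,F_n)=0 \text{ for all } b \in B_n(N) \}.
\]
\end{lemma}

\begin{proof}
The left side is contained in the right by definition. Let $x$ belong to the right side. If $n$ is finite, choose an $\bO_n$-equivariant projection $p$ of $F_n$ with kernel $N_n$. By Lemma~\ref{lem:forms}, the form $\langle p(-),- \rangle$ extends to an element of $B$, which lies in $B_n(N)$. Thus $\langle p(x),F_n \rangle=0$, and so $x \in \ker p=N_n$. If $n=\infty$, choose a finite $m$ with $x \in F_m$ and $B_m(N)=B_{\infty}(N)$. Then $x \in N_m$ by the finite case.
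\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
It is enough to show that a submodule $N$ of a tensor module is finitely generated. Choose a finite $m$ with $B_m(N)=B_{\infty}(N)$, and let $N' \subset N$ be generated by the finite dimensional spaces $N_0,\ldots,N_m$. For $n \ge m$ we have
\[
B_n(N') \subset B_m(N')=B_m(N)=B_n(N),
\]
so $N_n \subset N'_n$ by Lemma~\ref{lem:key}. Thus $N=N'$.
\end{proof}

\begin{remark}
Part (a) can also be reduced to the noetherian property of $\FI$-modules \cite{CEF}, by restricting $T^d$ along $[n] \mapsto \bC^n$. Djament \cite{Dj} uses a reduction of this kind for polynomial functors. The argument above does not assume that property, and in fact proves it over $\bC$; see \S \ref{ss:sym}.
\end{remark}

\subsection{Tensor representations of $\bO_{\infty}$}

We next show that tensor representations can be used to build injective resolutions.

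\begin{proposition} \label{prop:inj}
\leavevmode
\begin{enumerate}[\rm (a)]
\item Every subquotient of a tensor representation embeds into a tensor representation.
\item Tensor representations are injective in $\Rep(\bO)$.
\end{enumerate}
\end{proposition}

The proof requires one computation. The {\bf smooth dual} of a representation $V$ is the subrepresentation $V^{\vee}=\bigcup_n (V^*)^{H_n}$ of the full dual. If $U$ is algebraic then each of its vectors is fixed by some $H_n$, so $\Hom(U,V^{\vee})$ is the space of invariant linear forms on $U \otimes V$.

\begin{lemma} \label{lem:dual}
We have $(T^d_{\infty})^{\vee} \cong \bigoplus_{\pi} T_{\infty}^{d-2|\pi|}$, where $\pi$ runs over all matchings on $[d]$. In particular, the smooth dual of a tensor representation $F_{\infty}$ is a tensor representation having $F_{\infty}$ as a summand.
\end{lemma}

\begin{proof}
Send an element $t$ of the summand indexed by $\pi$ to the linear form
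\[
\phi_{\pi,t}(v_1 \otimes \cdots \otimes v_d)=\Big\langle t, \bigotimes_{k \text{ unmatched}} v_k \Big\rangle \prod_{(i,j) \in \pi} \langle v_i,v_j \rangle.
\]
This map is equivariant, and therefore lands in the smooth dual.

To see that it is surjective, let $\phi$ be an $H_n$-invariant form. Write $\bC^{\infty}=\bC^n \oplus L$, where $L$ is spanned by the $e_k$ with $k>n$, and write $v=v'+v''$ accordingly. As a representation of $H_n \cong \bO_{\infty}$, the space $T^d_{\infty}$ is a finite sum of tensor powers of $L$. By the first fundamental theorem, $\phi$ is a linear combination of products of the functions $\langle e_k,v_i \rangle$, with $k \le n$, and
\[
\langle v_i'',v_j'' \rangle=\langle v_i,v_j \rangle-\sum_{k \le n} \langle e_k,v_i \rangle \langle e_k,v_j \rangle,
\]
where each $v_i$ is used once in each product. Expanding, we find that $\phi$ is a sum of $\phi_{\pi,t}$'s.

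To see that it is injective, suppose $\sum_{\sigma} \phi_{\sigma,t_{\sigma}}=0$, and that $\pi$ is maximal with $t_{\pi} \ne 0$. Choose $n$ so that the $t_{\sigma}$ involve only $e_1,\ldots,e_n$. Evaluate on a tensor with $e_{n+r}$ in both positions of the $r$th pair of $\pi$, for each $r$, and arbitrary vectors of $\bC^n$ elsewhere. The term indexed by $\sigma$ vanishes unless $\sigma \supset \pi$, so only $\sigma=\pi$ contributes. Thus $t_{\pi} \in T_n^{d-2|\pi|}$ is orthogonal to all of $T_n^{d-2|\pi|}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inj}]
(a) It is enough to embed a quotient $F_{\infty}/W$. The submodule $N=S(W)$ of $F$ has $N_{\infty}=W$. Let $b_1,\ldots,b_r$ be a basis of $B_{\infty}(N)$. The equivariant map
\[
F_{\infty} \to (F_{\infty}^{\vee})^{\oplus r}, \qquad x \mapsto (b_1(x,-),\ldots,b_r(x,-))
\]
has kernel $W$ by Lemma~\ref{lem:key}, and its target is a tensor representation by Lemma~\ref{lem:dual}.

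(b) For $U \in \Rep(\bO)$, the space $\Hom(U,F_{\infty}^{\vee})$ is the linear dual of the space of coinvariants
\[
(U \otimes F_{\infty})_{\bO_{\infty}}=\varinjlim\, (U \otimes F_{\infty})_{\bO_n}.
\]
This is exact in $U$, because short exact sequences in $\Rep(\bO)$ split over each $\bO_n$. Thus $F_{\infty}^{\vee}$ is injective, and so is its summand $F_{\infty}$.
\end{proof}

\subsection{The section functor}

The remaining assertions now follow formally.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Write $V \in \Rep(\bO)$ as a directed union of subquotients $V_{\alpha}$ of tensor representations. By Proposition~\ref{prop:inj}(a), each $S(V_{\alpha})$ embeds into some $S(F_{\infty})=F$. The module $S(V)$ is the union of the $S(V_{\alpha})$, hence a quotient of their direct sum, hence algebraic.

Everything else except the equivalence was shown in \S \ref{ss:defs}. For the equivalence we use a standard argument of Gabriel \cite[III.2]{Gab}. Let $M \in \cA$. Since $\epsilon_{T(M)} \circ T(\eta_M)$ is the identity, $T(\eta_M)$ is an isomorphism. As $T$ is exact, the kernel and cokernel of $\eta_M$ are torsion, and so $\eta_M$ is an isomorphism in $\cA/\cA_{\tors}$. Therefore $T$ and $S$ induce quasi-inverse functors between $\cA/\cA_{\tors}$ and $\Rep(\bO)$.
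\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $V \to I^{\bullet}$ be an injective resolution, so that $\rR^iS(V)=\mathrm{H}^i(S(I^{\bullet}))$. Evaluating on $\bC^n$ gives $\rR^i\Gamma_n(V)$. Applying $T$ gives $\mathrm{H}^i(I^{\bullet})$, so $\rR^iS(V)$ is torsion for $i>0$.

If $V$ has finite length then it is a subquotient of a tensor representation. Applying Proposition~\ref{prop:inj} to $V$ and to the successive cokernels, we may take each $I^i$ to be a tensor representation. Then $\rR^iS(V)$ is a subquotient of the tensor module $S(I^i)$, and we showed in proving (a) that every submodule of a tensor module is finitely generated.
\end{proof}

\subsection{Injective dimension} \label{ss:injdim}

The proof of Theorem~\ref{thm:main} is complete. For their results on local cohomology and Hilbert series, Sam and Snowden also use that tensor representations have finite length and that $\rR^iS(V)=0$ for $V$ of finite length and $i \gg 0$. The first fact follows from Lemma~\ref{lem:key}, which bounds the length of $F_{\infty}$ by $\dim B$. The second follows from the next proposition. Say that a tensor representation has {\bf degree $\le d$} if it is a sum of $T^e_{\infty}$'s with $e \le d$.

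\begin{proposition}
A subquotient $V$ of a tensor representation of degree $\le d$ has injective dimension $\le d$.
\end{proposition}

\begin{proof}
The space $\Hom(T^e_{\infty},(T^d_{\infty})^{\vee})$ is spanned by the perfect matchings on $[e+d]$. The map given by a matching lands in the summand of Lemma~\ref{lem:dual} indexed by its pairs within the last $d$ positions. Thus $\Hom(T^e_{\infty},T^d_{\infty})$ is spanned by the matchings with no such pairs. It therefore vanishes for $e<d$, and for $e=d$ it is a quotient of $\bC[\fS_d]$, and so a semi-simple algebra.

The embedding in Proposition~\ref{prop:inj}(a) does not raise degree. We thus have an exact sequence
\[
0 \to V \to X \oplus X' \to Y \oplus Y',
\]
where $X$ and $Y$ are finite sums of copies of $T^d_{\infty}$, and $X'$ and $Y'$ are tensor representations of degree $\le d-1$. The component $X' \to Y$ is zero. Since $\End(X \oplus Y)$ is semi-simple, the component $f \colon X \to Y$ satisfies $fgf=f$ for some $g \colon Y \to X$, and so $K=\ker f$ is a summand of $X$. Hence $V$ is the kernel of a map from the injective object $K \oplus X'$ to $Y'$. If $d=0$ then $Y'=0$. Otherwise, the image has injective dimension $\le d-1$ by induction on $d$.
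\end{proof}

\section{Other cases} \label{s:other}

Theorem~\ref{thm:main} and the results of \S \ref{ss:injdim} hold in the three further settings of \cite[\S 3]{SS2}. In each, $H_n$ is the subgroup fixing the $n$th standard object pointwise, and every morphism between standard objects extends to an automorphism of its target. The groups are closed under conjugate transpose in the bases below, which gives semi-simplicity. Only the invariant theory changes.

\subsection{Symplectic groups}

Replace $\bC^n$ by the symplectic space $E_n$ with standard basis $e_1,f_1,\ldots,e_n,f_n$, and let permutations act on the $e_k$ and $f_k$ simultaneously. The first fundamental theorem has the same statement \cite[\S 5.3]{GW}. There are two changes, both in the proof of Lemma~\ref{lem:dual}. For surjectivity, one uses the functions $\langle u,v_i \rangle$ with $u \in E_n$; the difference $\langle v_i,v_j \rangle-\langle v_i'',v_j'' \rangle=\langle v_i',v_j' \rangle$ is again a sum of products of these. For injectivity, one puts $e_{n+r}$ and $f_{n+r}$ in the two positions of the $r$th pair.

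\subsection{General linear groups}

Here the objects are pairs $(V,W)$ with a perfect pairing $\omega$, and algebraic modules are defined using the functors $V^{\otimes p} \otimes W^{\otimes q}$. Put $E=V \oplus W$ and $T^d=E^{\otimes d}$. This is a finite sum of the functors with $p+q=d$, each of which occurs, so the $T^d$ define the same algebraic modules and representations. On $E$ we have the invariant forms
\[
\beta((v_1,w_1),(v_2,w_2))=\omega(v_1,w_2), \qquad \langle x,y \rangle=\beta(x,y)+\beta(y,x),
\]
the second of which is non-degenerate. The $n$th standard object gives a space $E_n$ with basis $e_1,f_1,\ldots,e_n,f_n$, where the $e_k \in V$ and $f_k \in W$ are dual bases.

Now allow the pairs $(i,j)$ of a matching to be in either order. The first fundamental theorem for $\GL_n$ \cite[\S 5.3]{GW} says that the invariant linear forms on $T^d_n$ are spanned by the products $\prod_{(i,j) \in \pi} \beta(v_i,v_j)$ with $\pi$ perfect. In Lemma~\ref{lem:dual}, use $\beta$ on the matched pairs and $\langle\,,\rangle$ on the unmatched positions. The proof is then the same as in the symplectic case. In \S \ref{ss:injdim}, the algebra $\End(T^d_{\infty})$ is spanned by permutations composed with a projection onto $V$ or $W$ in each position. It is thus a quotient of the group algebra of $\{\pm 1\}^d \rtimes \fS_d$, and is again semi-simple.

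\subsection{Symmetric groups} \label{ss:sym}

Here $\cC$ is the category $\FI$ of finite sets and injections. Replace $T^d$ by the free module $P^d$, where $P^d_n$ has the injections $[d] \to [n]$ as an orthonormal basis. Every $\FI$-module is then algebraic. An invariant bilinear form on $P^d_n \times P^e_n$ is a function of two injections $f,g$ that depends only on the set $\{(i,j) \mid f(i)=g(j)\}$. This gives Lemma~\ref{lem:forms}.

Lemma~\ref{lem:dual} becomes $(P^d_{\infty})^{\vee} \cong \bigoplus_{I \subset [d]} P^{|I|}_{\infty}$. The isomorphism sends an injection $\alpha \colon I \to \{1,2,\ldots\}$ to the indicator function $\chi_{\alpha}$ of the set of its extensions to an injection on $[d]$. The span of the $\chi_{\alpha}$ contains $1$ and is closed under products. There are finitely many $H_n$-orbits of injections, each defined by conditions $f(i)=k$ or $f(i) \ne k$ with $k \le n$, so the $\chi_{\alpha}$ span the smooth dual. Given a non-trivial linear combination of them, choose a minimal $\alpha$ that occurs, and extend it to $[d]$ using values that appear nowhere in the combination. Only $\chi_{\alpha}$ is non-zero on this extension, so the $\chi_{\alpha}$ are independent.

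Finally, $\Hom(P^e_{\infty},P^d_{\infty})=(P^d_{\infty})^{H_e}=P^d_e$ vanishes for $e<d$ and is $\bC[\fS_d]$ for $e=d$, as required in \S \ref{ss:injdim}. The rest of \S \ref{s:orth} is unchanged.

\begin{thebibliography}{SSW}

\bibitem[CEF]{CEF}
Thomas Church, Jordan S. Ellenberg, Benson Farb, FI-modules and stability for representations of symmetric groups, {\it Duke Math. J.} {\bf 164} (2015), no.~9, 1833--1910, arXiv:1204.4533.

\bibitem[Dj]{Dj}
Aur\'elien Djament, Des propri\'et\'es de finitude des foncteurs polynomiaux, {\it Fund. Math.} {\bf 233} (2016), 197--256, arXiv:1308.4698.

\bibitem[DPS]{DPS}
Elizabeth Dan-Cohen, Ivan Penkov, Vera Serganova, A Koszul category of representations of finitary Lie algebras, {\it Adv. Math.} {\bf 289} (2016), 250--278, arXiv:1105.3407.

\bibitem[Gab]{Gab}
Pierre Gabriel, Des cat\'egories ab\'eliennes, {\it Bull. Soc. Math. France} {\bf 90} (1962), 323--448.

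\bibitem[GaL]{GaL}
Wee Liang Gan, Liping Li, Noetherian property of infinite EI categories, {\it New York J. Math.} {\bf 21} (2015), 369--382, arXiv:1407.8235.

\bibitem[GW]{GW}
Roe Goodman, Nolan R. Wallach, {\it Symmetry, Representations, and Invariants}, Graduate Texts in Mathematics {\bf 255}, Springer, 2009.

\bibitem[NSS]{NSS}
Rohit Nagpal, Steven V Sam, Andrew Snowden, Noetherianity of some degree two twisted commutative algebras, {\it Selecta Math. (N.S.)} {\bf 22} (2016), no.~2, 913--937, arXiv:1501.06925.

\bibitem[Pa]{Pa}
Peter Patzt, Representation stability for filtrations of Torelli groups, arXiv:1608.06507.

\bibitem[PS]{PS}
Ivan Penkov, Vera Serganova, Categories of integrable $sl(\infty)$-, $o(\infty)$-, $sp(\infty)$-modules, {\it Representation Theory and Mathematical Physics}, Contemp. Math. {\bf 557}, AMS, 2011, 335--357, arXiv:1006.2749.

\bibitem[SS1]{SS1}
Steven V Sam, Andrew Snowden, Stability patterns in representation theory, {\it Forum Math. Sigma} {\bf 3} (2015), e11, arXiv:1302.5859.

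\bibitem[SS2]{SS2}
Steven V Sam, Andrew Snowden, Some generalizations of Schur functors, arXiv:1708.06410.

\bibitem[SSW]{SSW}
Steven V Sam, Andrew Snowden, Jerzy Weyman, Homology of Littlewood complexes, {\it Selecta Math. (N.S.)} {\bf 19} (2013), no.~3, 655--698, arXiv:1209.3509.

\end{thebibliography}
\end{document}
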